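\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short count of marked $3$-torsion in genus $2$]{A short proof of the
asymptotic count of odd genus $2$ curves with marked $3$-torsion}
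\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, computer-free proof of the theorem of Lupoian and
Radi\v{c}evi\'{c} which counts monic odd genus $2$ curves over $\Q$ with a marked
rational point of order $3$ on the Jacobian. The argument also evaluates the local
density at $2$ and $3$, and saves a power in the error term.
\end{abstract}

\maketitle

\section{Introduction}
An abelian variety over $\Q$ has a finite rational torsion subgroup, and in
dimension greater than one it is not known which groups arise. For a group that
does arise, one can still ask how often it appears in a family ordered by height.

For elliptic curves, Harron and Snowden \cite{HS} found the order of growth for each
possible torsion group, and Pizzo, Pomerance and Voight \cite{PPV} obtained an
asymptotic formula for the curves with a $3$-isogeny. In higher genus, Chan,
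Loughran and Rome \cite{CLR} give upper bounds for the number of odd hyperelliptic
curves with a given level structure. Lupoian and Radi\v{c}evi\'{c} \cite{LR} recently
proved an asymptotic formula in genus $2$, for a marked point of order $3$. Theirs
is the only proof of this formula known to us, and our purpose is to give a simpler
one.

Two further works are related to ours, although we use neither. Calegari,
Chidambaram and Roberts \cite{CCR} describe the $3$-torsion of the same family of
curves through the invariants of complex reflection groups. Grant \cite{Grant}
proves a Lutz--Nagell theorem for the torsion points of a Jacobian that lie on the
odd hyperelliptic curve itself. Our key lemma includes an integrality statement of
this kind for points of order $3$, which do not lie on the curve.

\subsection{Main Result}
By a \textit{quintic} we always mean a polynomial of the shape
\[
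        f(x)=x^5+a_3x^3+a_2x^2+a_1x+a_0 .
\]
The \textit{height} of a real quintic is $\Ht(f)=\max_{0\le i\le3}|a_i|^{1/(10-2i)}$.
A quintic in $\Z_p[x]$ is \textit{$p$-minimal} if $p^{10-2i}\nmid a_i$ for some $i$,
and a quintic in $\Z[x]$ is \textit{minimal} if it is $p$-minimal for every prime
$p$. When $f$ is square-free, $J_f$ denotes the Jacobian of the genus $2$ curve
$C_f:y^2=f(x)$. Let $\calW^{\rm mark}(X)$ consist of the pairs $(f,T)$ in which
$f\in\Z[x]$ is a square-free minimal quintic of height at most $X$ and
$T\in J_f(\Q)$ has order $3$.

\begin{theorem}\label{thm:main}
For $X\ge1$ we have
\[
        \#\calW^{\rm mark}(X)=cX^{10}+O(X^9),
\]
where $c$ is the positive, effectively computable constant
\begin{equation}\label{eq:constant}
        c=\Vol(\calR(1))\,\beta_{2,3}\prod_{p\ge5}(1-p^{-10})
         =\frac{\Vol(\calR(1))}{18\,\zeta(10)} .
\end{equation}
Here the compact set $\calR(1)\subset\R^4$ and the local density $\beta_{2,3}$ are
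those of \cite{LR}, recalled in Sections \ref{sec:height} and \ref{sec:local}, and
$\beta_{2,3}=\frac1{18}(1-2^{-10})(1-3^{-10})$.
\end{theorem}

This contains \cite[Theorem 1.1]{LR}, where the error term is $o(X^{10})$ and
$\beta_{2,3}$ is shown to be computable but is not evaluated.

\subsection{Methodology}
A point of order $3$ on $J_f$ amounts to an identity $G^2-H^3=A^2f$, with $G$ a
monic cubic and $H$ a monic quadratic. From \cite{LR} we take the plan of describing
these identities by four parameters of weights $1,2,3,4$ and counting lattice
points. Our parameters differ from theirs by a triangular substitution.

The difficulty is to show that the parameters are bounded whenever $f$ is, both over
$\R$ and over every $\Q_p$. The proof in \cite{LR} expands the coefficients of $f$
and computes a Groebner basis over $\Z$ by machine. It continues with a
Nullstellensatz argument at $2$ and $3$, a chain of congruences for $p\ge7$, another
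for $p=5$, and a tail estimate for the sieve.

We differentiate the identity instead, as in the usual proof of the Mason--Stothers
theorem \cite{Mason,Stothers}. This gives
\[
        H^2\mid 2G'f-Gf',\qquad G\mid 3H'f-Hf',
\]
with a monic quotient. Where that proof compares degrees, we compare sizes of
coefficients. For bounded $f$ we get
\[
        \|H\|^2\ll\|G\|\ll\|H\| ,
\]
so $G$ and $H$ are bounded. This one argument works at every place of $\Q$. Over
$\R$ it gives compactness, and over $\Q_p$ it gives the exact integrality
conditions, also for $p=2,3,5$. Minimality is then imposed by M\"obius inversion on
$f$ itself.

\subsection{Outline}
Section \ref{sec:parametrisation} sets up the parameters. Section \ref{sec:height}
proves the inequality above and applies it over $\R$, and Section \ref{sec:local}
applies it over $\Q_p$. Theorem \ref{thm:main} is deduced in Section
\ref{sec:count}. No result of \cite{LR} is assumed.

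\section{The parametrisation}\label{sec:parametrisation}

The first statement is classical; compare \cite[Lemma 3]{BFT} and
\cite[Proposition 2.1]{LR}. We include the standard proof.

\begin{proposition}\label{prop:triples}
Let $f\in\Q[x]$ be a square-free quintic. The points of order $3$ in $J_f(\Q)$
correspond bijectively to the solutions of
\begin{equation}\label{eq:GH}
        G^2-H^3=A^2f
\end{equation}
with $A\in\Q^\times$ and with $G,H\in\Q[x]$ monic of degrees $3$ and $2$.
\end{proposition}

\begin{proof}
The space $L(6\infty)$ has the basis $1,x,x^2,y,x^3$, with pole orders $0,2,4,5,6$.
Let $T\in J_f(\Q)$ have order $3$. By Riemann--Roch, $T=[D-2\infty]$ for a unique
effective divisor $D$, which is rational. So $3D-6\infty=\divisor(\varphi)$ for some
non-constant $\varphi\in L(6\infty)$ defined over $\Q$. The pole order of $\varphi$
is divisible by $3$, hence is $6$. Thus $D$ is affine, and $\varphi$ has a unique
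scalar multiple $G-Ay$ with $G$ a monic cubic. Its norm $G^2-A^2f$ is monic with
divisor of zeros $3x_*D$, so it is the cube of a monic quadratic $H$. If $A$ were
zero, then $G^2=H^3$ would give $G=(x-a)^3$, whence $D-2\infty=\divisor(x-a)$ and
$T=0$.

Now start from a solution of \eqref{eq:GH}. A common root of $G$ and $H$ would be a
multiple root of $f$, so they are coprime. The functions $G\pm Ay$, whose product is
$H^3$, therefore have no common zero. Hence $\divisor(G-Ay)=3D-6\infty$ with $D$
effective and rational, and $T=[D-2\infty]$ is killed by $3$. If $T$ were zero, then
$G-Ay$ would be proportional to the cube of an element of
$L(2\infty)=\langle1,x\rangle$, contrary to $A\ne0$. The two constructions are
mutually inverse.
\end{proof}

To solve \eqref{eq:GH}, put $w=x+s$ and consider
\begin{equation}\label{eq:shape}
        G=w^3-A^2w^2+Ajw+A^2e,\qquad H=w^2-A^2w+Ak .
\end{equation}
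Multiplying out gives
\begin{equation}\label{eq:expand}
        G^2-H^3=A^2w^5+A(2j-3k-2A^3)w^4+A^2(b_3w^3+b_2w^2+b_1w+b_0),
\end{equation}
where
\begin{equation}\label{eq:b}
\begin{aligned}
        b_3&=2e-2Aj+6Ak+A^4, &\qquad b_1&=2Aje+3A^2k^2,\\
        b_2&=j^2-3k^2-2A^2e-3A^3k, & b_0&=A^2e^2-Ak^3 .
\end{aligned}
\end{equation}
Given a tuple $Q=(A,s,t,e)$, set
\begin{equation}\label{eq:rjk}
        r=2A^3-5As,\qquad j=3t+2r,\qquad k=2t+r,
\end{equation}
so that $2j-3k=r$ and $j^2-3k^2=r^2-3t^2$. Let $G_Q,H_Q$ be the resulting
polynomials \eqref{eq:shape}, and let
\[
        F_Q=w^5-5sw^4+b_3w^3+b_2w^2+b_1w+b_0 .
\]
Then $F_Q$ is a quintic in $x$, and $G_Q^2-H_Q^3=A^2F_Q$.

We call $Q$ \textit{non-degenerate} if $\Delta(Q):=A\disc(F_Q)\ne0$. The polynomial
$\Delta$ is not identically zero, because $F_{(1,0,0,1)}=x^5+7x^3-4x^2+20x-7$
reduces modulo $2$ to the square-free polynomial $x^5+x^3+1$.

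\begin{proposition}\label{prop:param}
Let $f\in\Q[x]$ be a square-free quintic. The points of order $3$ in $J_f(\Q)$
correspond bijectively to the non-degenerate $Q\in\Q^4$ with $F_Q=f$.
\end{proposition}

\begin{proof}
Each such $Q$ gives a solution $(A,G_Q,H_Q)$ of \eqref{eq:GH}. We show that every
solution arises exactly once. Write $G=x^3+g_2x^2+\cdots$ and $H=x^2+h_1x+h_0$. The
coefficient of $x^5$ in \eqref{eq:GH} gives $2g_2-3h_1=A^2$, that is,
\begin{equation}\label{eq:s}
        g_2=3s-A^2,\qquad h_1=2s-A^2,\qquad\text{with } s=g_2-h_1 .
\end{equation}
As $A\ne0$, it follows that \eqref{eq:shape} holds for unique $s,j,k,e\in\Q$. By
\eqref{eq:expand}, the vanishing of the coefficient of $x^4$ says that
$2j-3k=2A^3-5As$. So \eqref{eq:rjk} holds for a unique $t$, namely $t=2k-j$.
\end{proof}

\begin{remark}\label{rem:LR}
The following comparison serves only to write $c$ in the notation of \cite{LR}.
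Define
\[
        \Phi(Q)=(A,B,J,E)
        =\Bigl(A,\ 3s-A^2,\ j-\tfrac13A^3,\ 3e+Aj-\tfrac29A^4\Bigr).
\]
Let $u=x+B/3$. Substituting $w=u+A^2/3$ in \eqref{eq:shape} yields
\[
        G_Q=u^3+AJu+\tfrac13A^2E,\qquad
        H_Q=u^2-\tfrac13A^2u+\tfrac19(6AJ+5A^2B-A^4).
\]
These are the polynomials of \cite[\S2]{LR}, so the quintic attached there to
$P=(A,B,J,E)$ is $F_{\Phi^{-1}(P)}$. Since $j=3t+2r$, the map $\Phi$ is a triangular
polynomial automorphism over $\Q$ with diagonal entries $1,3,3,3$. It therefore
multiplies volumes by $27$ in $\R^4$ and by $|27|_p$ in $\Q_p^4$.
\end{remark}

\section{A norm inequality and a compact region}\label{sec:height}

Let $K$ be $\R$ or $\Q_p$. For $U\in K[x]$, let $\|U\|$ be the largest absolute
value of a coefficient of $U$. In the next two lemmas the symbol $\ll$ hides an
effective absolute constant if $K=\R$, and \textit{means $\le$ if $K=\Q_p$}. For
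polynomials of degree at most $7$ we have
\begin{equation}\label{eq:norm}
        \|U'\|\ll\|U\|,\qquad \|UV\|\ll\|U\|\,\|V\|\ll\|UV\| .
\end{equation}
Only the last estimate needs comment. Over $\Q_p$ it is Gauss's lemma. Over $\R$ it
is Gelfond's inequality $\|U\|\,\|V\|\le2^{\deg UV}\|UV\|$, valid for all non-zero
complex polynomials \cite[Lemma 1.6.11]{BG}.

\begin{lemma}\label{lem:key}
For every $Q\in K^4$ we have $\|H_Q\|\ll\|F_Q\|^2$ and $\|G_Q\|\ll\|F_Q\|^3$.
\end{lemma}

\begin{proof}
Non-degenerate tuples are dense in $K^4$, so by continuity we may assume that $Q$ is
one of them. Drop the subscripts. As $A^2F=G^2-H^3$ is square-free, $G$ and $H$ are
coprime. Differentiating $G^2/F-H^3/F=A^2$ with respect to $x$ gives
\[
        G\,(2G'F-GF')=H^2\,(3H'F-HF').
\]
Hence there is a polynomial $W\in K[x]$ with
\[
        H^2W=2G'F-GF',\qquad GW=3H'F-HF' .
\]
The leading coefficient of $W$ is $6-5=1$, so $\|W\|\ge1$. Now \eqref{eq:norm} gives
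\[
        \|H\|^2\ll\|G\|\,\|F\|,\qquad \|G\|\ll\|H\|\,\|F\| .
\]
Thus $\|H\|^2\ll\|H\|\,\|F\|^2$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $Q\in K^4$ and $\|F_Q\|=1$, then $|s|,\ |A^2|,\ |2e|,\ |3t^2|\ll1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}, all coefficients of $F_Q,G_Q,H_Q$ are $\ll1$ in absolute
value. By \eqref{eq:s} so is $s$, and hence so are the coefficients of these
polynomials with respect to $w=x+s$. Among them, up to sign, are
$A^2,Aj,Ak,A^2e,b_3,b_2$. It remains to read off from \eqref{eq:b} and
\eqref{eq:rjk} that
\begin{align*}
        2e&=b_3+2Aj-6Ak-A^4,\\
        3t^2&=A^2(2A^2-5s)^2-2A^2e-3A^2\cdot Ak-b_2 . \qedhere
\end{align*}
\end{proof}

For $X>0$ let
\[
        \calS(X)=\{Q\in\R^4:\Ht(F_Q)\le X\},\qquad \calR(X)=\Phi(\calS(X)).
\]
By Remark \ref{rem:LR}, $\calR(X)$ is the region of \cite[\S3]{LR}, and
\begin{equation}\label{eq:27}
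        \Vol(\calR(1))=27\Vol(\calS(1)).
\end{equation}
If $A,s,t,e,x$ are given the weights $1,2,3,4,2$, then $F_Q$ is homogeneous of
weight $10$. So replacing $Q$ by
$\lambda\cdot Q=(\lambda A,\lambda^2s,\lambda^3t,\lambda^4e)$ multiplies the
coefficient of $x^i$ in $F_Q$ by $\lambda^{10-2i}$. In particular
$\calS(X)=X\cdot\calS(1)$.

\begin{proposition}\label{prop:compact}
The sets $\calS(1)$ and $\calR(1)$ are compact, and their volumes are positive and
effectively computable.
\end{proposition}

\begin{proof}
It suffices to treat $\calS(1)$. The condition $\Ht(F_Q)\le1$ means $\|F_Q\|=1$, so
Lemma \ref{lem:bounded} places the closed set $\calS(1)$ in an effectively
computable box. It is a neighbourhood of the origin because $F_0=x^5$. As it is cut
out by explicit polynomial inequalities, upper and lower Riemann sums give its
volume to any prescribed accuracy.
\end{proof}

\section{Local conditions}\label{sec:local}

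\begin{proposition}\label{prop:integral}
Let $p$ be any prime and let $Q\in\Q_p^4$. Then $F_Q\in\Z_p[x]$ if and only if
\[
        A,\ s,\ t,\ 2e,\ Ae\in\Z_p .
\]
\end{proposition}

\begin{proof}
If $F_Q\in\Z_p[x]$, then $s,A^2,2e,3t^2\in\Z_p$ by Lemma \ref{lem:bounded}. Since
$v_p(3)<2$, it follows that $A,s,t,2e\in\Z_p$. Whenever these four numbers lie in
$\Z_p$, so do $j$, $k$ and every term in \eqref{eq:b} except possibly the term
$A^2e^2$ of $b_0$. In that case $F_Q\in\Z_p[x]$ exactly when $Ae\in\Z_p$.
\end{proof}

Consequently the set of $Q\in\Q^4$ with $F_Q\in\Z[x]$ is
\begin{equation}\label{eq:L}
        \calL=\Z^4\ \sqcup\ \bigl(2\Z\times\Z\times\Z\times(\tfrac12+\Z)\bigr).
\end{equation}
This is all that the count requires, but it is now easy to evaluate $\beta_{2,3}$
too. In \cite[\S5]{LR} this number is defined as the density, per unit volume of
$\R^4$, of the points $P\in\Z[1/6]^4$ whose quintic is integral and minimal at $2$
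and at $3$. Here a disjoint union of $m$ translates of a lattice of covolume $V$ has
density $m/V$.

\begin{proposition}\label{prop:beta}
We have $\beta_{2,3}=\frac1{18}(1-2^{-10})(1-3^{-10})$.
\end{proposition}

\begin{proof}
Give $\Z_p^4$ volume $1$, and let $\calL_p=\{Q\in\Q_p^4:F_Q\in\Z_p[x]\}$. By
Proposition \ref{prop:integral} this set is compact and open, with
$\Vol(\calL_2)=3/2$ and $\Vol(\calL_3)=1$. By homogeneity, the $P\in\Q_p^4$ whose
quintic is integral and $p$-minimal form the compact open set
$N_p=\Phi(\calL_p\setminus p\cdot\calL_p)$, and
\[
        \Vol(N_p)=|27|_p\,(1-p^{-10})\Vol(\calL_p).
\]
For large $n$, the set $N_2\times N_3$ is a finite union of cosets of
$6^n(\Z_2^4\times\Z_3^4)$. Each coset has volume $6^{-4n}$ and meets $\Z[1/6]^4$ in
a translate of $6^n\Z^4$, which has density $6^{-4n}$. Hence
$\beta_{2,3}=\Vol(N_2)\Vol(N_3)$, which is the stated value.
\end{proof}

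\section{The sieve}\label{sec:count}

We use Davenport's Lipschitz principle \cite{Davenport} in the following form. If a
compact set $\calB\subset\R^4$ is defined by a bounded number of polynomial
inequalities of bounded degree, then
\[
        \#(\calB\cap\Z^4)=\Vol(\calB)+O(1+V),
\]
where $V$ is the largest volume of a projection of $\calB$ to a coordinate subspace
of dimension $1$, $2$ or $3$. The implied constant depends only on the two bounds.

Let $M(X)$ count the pairs $(f,T)$ as in the definition of $\calW^{\rm mark}(X)$,
but with $f$ not required to be minimal.

\begin{proposition}\label{prop:count}
For all $X>0$ we have $M(X)=\frac32\Vol(\calS(1))X^{10}+O(X^9)$.
\end{proposition}

\begin{proof}
If $X<1$, then $M(X)=0$ and $X^{10}\le X^9$, so we may assume $X\ge1$. By
Proposition \ref{prop:param} and \eqref{eq:L}, $M(X)$ is the number of
non-degenerate points in $\calL\cap\calS(X)$. The set $\calS(X)=X\cdot\calS(1)$ has
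volume $\Vol(\calS(1))X^{10}$. By Proposition \ref{prop:compact} it lies in a box
with sides $O(X),O(X^2),O(X^3),O(X^4)$, so its projections have volume $O(X^9)$.
Apply Davenport's principle to the two pieces of \eqref{eq:L}, using the coordinates
$(A/2,s,t,e-\frac12)$ for the second. This gives
\[
        \#(\calL\cap\calS(X))=\bigl(1+\tfrac12\bigr)\Vol(\calS(1))X^{10}+O(X^9).
\]
The same argument for $\calS(X)\cap\{\Delta=0\}$, which has volume zero, shows that
only $O(X^9)$ of these points are degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every square-free quintic $f\in\Z[x]$ is uniquely of the form $d^{10}f_0(x/d^2)$
with $d$ a positive integer and $f_0$ minimal. We have $\Ht(f)=d\Ht(f_0)$, and
$(x,y)\mapsto(d^2x,d^5y)$ is an isomorphism $C_{f_0}\to C_f$ over $\Q$. Therefore
\[
        M(X)=\sum_{d\ge1}\#\calW^{\rm mark}(X/d),
\]
where the terms with $d>X$ vanish. By M\"obius inversion and Proposition
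\ref{prop:count},
\[
        \#\calW^{\rm mark}(X)=\sum_{d\ge1}\mu(d)M(X/d)
        =\frac{3\Vol(\calS(1))}{2\,\zeta(10)}X^{10}+O(X^9).
\]
By \eqref{eq:27} the leading constant is $\Vol(\calR(1))/(18\,\zeta(10))$.
Proposition \ref{prop:beta} gives the other expression in \eqref{eq:constant}, and
Proposition \ref{prop:compact} shows that $c$ is positive and effectively
computable.
\end{proof}

\begin{remark}
Lemmas \ref{lem:key} and \ref{lem:bounded} hold over $\C$ with the same proofs. The
set $\{Q\in\C^4:F_Q=x^5\}$ is thus bounded. It is also stable under weighted
scaling, so it consists of the origin alone. This recovers the absence of base
points in characteristic zero, which \cite{LR} obtains from the Groebner basis.
\end{remark}

\end{document}
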